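\documentclass{amsart}
\usepackage{amssymb}

\def\Z{\mathbb{Z}}
\def\<{\langle}
\def\>{\rangle}
\def\Nb{\mathcal{N}}
\def\T{\mathcal{T}}
\DeclareMathOperator{\QI}{QI}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\VC}{VC}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\asdim}{asdim}
\DeclareMathOperator{\cd}{cd}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title{Embeddings with Prescribed Quasi-Isometry Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given countable groups $G$ and $Q$, we embed $G$ in a finitely generated group $\Gamma$ such that every self-quasi-isometry of $\Gamma$ is close to an automorphism and $\QI(\Gamma)\cong\Aut(\Gamma)\cong\Gamma\rtimes Q$. The finite subgroups of $\Gamma$ are conjugate into $G$. If $G$ is finitely presented, then $\Gamma$ can be chosen finitely presented precisely when $Q$ is recursively presented. The construction rests on the fact that the multiplication of a suitable group $P$ can be recovered from the coarse pattern of partial diagonals in $P\times P\times P$.
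\end{abstract}

\maketitle

\section*{Introduction}

Miller and Schupp \cite{MS} proved that any countable group is a subgroup of a finitely generated complete group, and Bridson and Short \cite{BS} showed how to achieve this while keeping control of torsion and finiteness properties. Completeness is the case $Q=1$ of the problem of realising a given group $Q$ as an outer automorphism group. Matumoto \cite{Mat} solved that problem for abstract groups, and Bumagin and Wise \cite{BW} realised every countable $Q$ with a finitely generated group.

The large-scale symmetries of a finitely generated group $\Gamma$ form the group $\QI(\Gamma)$ of self-quasi-isometries, taken up to finite distance. This is usually uncountable and much harder to control than $\Aut(\Gamma)$. It is known to be small for certain special groups, such as non-uniform lattices of rank one \cite{Sch}, mapping class groups \cite{BKMM} and the hyperbolic groups of \cite{KK}; see \cite{MSSW} for rigidity theorems about graphs of hyperbolic manifold groups. Recently, Heim, MacManus and Mineh \cite{HMM} realised every countable group as the quasi-isometry group of a proper geodesic space. Their theorem cannot hold as it stands for Cayley graphs, because a group acts on itself by left translations; for instance, $\QI(\Gamma)$ is never a non-trivial finite group. We shall prove that once the translations are factored out, every countable group occurs.

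\begin{thmA}\label{t:main}
Let $G$ and $Q$ be countable groups. Then $G$ can be embedded in a finitely generated group $\Gamma$ such that
\begin{enumerate}
\item each self-quasi-isometry of $\Gamma$ is at finite distance from exactly one automorphism, and
$$\QI(\Gamma)\cong\Aut(\Gamma)\cong\Gamma\rtimes Q,$$
where the normal subgroup $\Gamma$ consists of the left translations;
\item any finitely generated group quasi-isometric to $\Gamma$ is, modulo a finite normal subgroup, commensurable with $\Gamma$;
\item each finite subgroup of $\Gamma$ is conjugate into $G$;
\item if $G$ is finitely presented and $Q$ is recursively presented, then $\Gamma$ is finitely presented;
\item if $G$ has a finite classifying space, and $Q$ either is finite or has a finite classifying space and finite asymptotic dimension, then $\Gamma$ has a finite classifying space.
\end{enumerate}
\end{thmA}

A \emph{recursive presentation} is allowed countably many generators; its relators must form a recursively enumerable set. The condition on $Q$ in (4) is necessary, so we obtain a characterisation.

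\begin{corA}\label{c:char}
A group $Q$ is recursively presented if and only if $Q\cong\QI(\Gamma)/\Gamma$ for some finitely presented centreless group $\Gamma$ with $\QI(\Gamma)=\Aut(\Gamma)$. One can take $\Gamma$ to be torsion-free.
\end{corA}

Thus there are torsion-free finitely presented groups whose quasi-isometry groups are countable but not finitely generated. At the other extreme, taking $Q=1$, every finitely presented group lies in a finitely presented group whose only self-quasi-isometries, up to finite distance, are the left translations. Such a group is in particular complete.

The geometric part of Theorem \ref{t:main} is a procedure that converts the outer automorphisms of one group into the quasi-isometries of another. Recall that a group is ICC if its non-trivial conjugacy classes are infinite.

\begin{thmA}\label{t:convert}
Let $N$ be a finitely generated, torsion-free ICC group of finite asymptotic dimension. Then each finitely generated group $G$ can be embedded in a finitely generated ICC group $\Gamma$ such that $\Aut(\Gamma)\to\QI(\Gamma)$ is an isomorphism, and there is a homomorphism $\Aut(N)\to\Aut(\Gamma)$ inducing an isomorphism $\Out(N)\to\Out(\Gamma)$. The finite subgroups of $\Gamma$ are conjugate into $G$. If $G$ and $N$ are finitely presented (respectively, have finite classifying spaces), then the same is true of $\Gamma$.
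\end{thmA}

Bridson and Short make a group rigid by attaching asymmetric hyperbolic manifold groups to it. We attach instead the cube $P^3$ of a group $P$ with $\Out(P)=\Out(N)$, along its three partial diagonals. The cosets of these diagonals record the multiplication table of $P$, so a quasi-isometry that respects them comes from an automorphism of $P$. A dimension count forces every quasi-isometry of the resulting graph of groups to respect them, and the second vertex group, which contains $G$, is designed to make all of the local automorphisms agree. The group $N$ needed for Theorem \ref{t:main} is then built by combining the method of \cite{BS} with the Rips construction.

\section{Preliminaries}

We use Bass-Serre theory \cite{Ser} freely. Finitely generated groups carry left-invariant word metrics, $\Nb_r(S)$ is the closed $r$-neighbourhood of $S$, and $\ad(g)$ is the automorphism $x\mapsto gxg^{-1}$. A group is \emph{complete} if it is centreless and all of its automorphisms are inner.

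The following facts about asymptotic dimension can be found in \cite{BD1,BD2}. It does not decrease on passing from the source to the target of a coarse embedding, it is subadditive on direct products, and it is finite for hyperbolic groups. A Hadamard manifold of dimension $m$ has $\asdim\ge m$. If the vertex groups in a finite graph of groups are finitely generated with $\asdim\le m$, then the fundamental group has $\asdim\le m+1$.

\subsection*{Virtual centralisers and cosets}

For $H\le\Lambda$, let $\VC_\Lambda(H)$ be the set of elements of $\Lambda$ that commute with a subgroup of finite index in $H$, or equivalently have finitely many $H$-conjugates. So $\Lambda$ is ICC if and only if $\VC_\Lambda(\Lambda)=1$. In a torsion-free hyperbolic group, $\VC(H)=1$ for every non-abelian subgroup $H$.

\begin{lemma}\label{l:bounded}
Let $\alpha,\beta:H\to\Lambda$ be homomorphisms and let $u\in\Lambda$. If the set $\{\alpha(h)^{-1}u\beta(h): h\in H\}$ is finite, then $\alpha=\ad(u)\beta$ on a subgroup of finite index in $H$. If $\alpha$ and $\beta$ are automorphisms of an ICC group, then $\alpha=\ad(u)\beta$ everywhere.
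\end{lemma}

\begin{proof}
The set is an orbit for a right action of $H$, so the stabiliser of $u$ has finite index. For the second assertion, note that if an automorphism $\delta$ is the identity on a normal subgroup $H_0$ of finite index, then $g^{-1}\delta(g)$ centralises $H_0$ for every $g$.
\end{proof}

Let $J,J',J''$ be left cosets of subgroups in a finitely generated group. We say that $J''$ \emph{absorbs} the pair $J,J'$ if, for every $r$, the set $\Nb_r(J)\cap\Nb_r(J')$ lies in a bounded neighbourhood of $J''$. This relation is preserved by any quasi-isometry that carries the three cosets to within finite Hausdorff distance of three other cosets. The next lemma is standard (cf.\ \cite{MSW}).

\begin{lemma}\label{l:absorb}
$J''$ absorbs $J,J'$ if and only if it is fixed by a subgroup of finite index in $I=\Stab(J)\cap\Stab(J')$.
\end{lemma}

\begin{proof}
Only finitely many translates of a given coset meet a given ball. A point $x\in\Nb_r(J)\cap\Nb_r(J')$ is determined, up to the left action of $I$, by the pair $(x^{-1}J,x^{-1}J')$, so this intersection is a finite union of $I$-orbits. It is non-empty when $r$ is large. Finally, $Ix$ lies in a bounded neighbourhood of $J''$ if and only if the $I$-translates of $J''$ all meet some ball about $x$, that is, are finite in number.
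\end{proof}

\subsection*{Complete hyperbolic groups}

For each $n\ge3$ we fix the fundamental group $M_n$ of a closed hyperbolic $n$-manifold with trivial isometry group; these exist by \cite{BL}. As explained in \cite[Lemma 1.3]{BS}, Mostow rigidity makes $M_n$ complete and co-Hopfian. It is torsion-free and hyperbolic, with $\cd M_n=\asdim M_n=n$. By \cite{Kap}, it has malnormal quasiconvex free subgroups of every finite rank. If such a subgroup is written as a free product of subgroups $L_i$, then these form a \emph{malnormal family}: $L_i\cap gL_jg^{-1}\ne1$ only if $i=j$ and $g\in L_i$.

\begin{lemma}\label{l:elliptic}
If a subgroup $S$ of finite index in $M_n$ acts without inversions on a tree, and the edge stabilisers have $\cd\le n-2$, then $S$ fixes exactly one vertex.
\end{lemma}

\begin{proof}
If no vertex is fixed, then the vertex stabilisers have infinite index, so they have $\cd\le n-1$ by Strebel's theorem \cite{Str}. This gives $\cd S\le n-1$, which is false. And $S$ cannot fix an edge.
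\end{proof}

\begin{lemma}\label{l:R}
For each $q\ge1$ there is a complete, torsion-free hyperbolic group $R$ containing $M_3$, with a finite classifying space and $\asdim R\le4$, that maps onto the free group $F_q$ with $M_3$ in the kernel.
\end{lemma}

\begin{proof}
Choose a malnormal family of quasiconvex free subgroups $L_1,\dots,L_{2q}$ of rank $2$ in $M_3$, and form the HNN extension $R$ with stable letters $b_i$ conjugating $L_i$ to $L_{q+i}$. It is hyperbolic by \cite{BF}, and only completeness needs proof. By Lemma \ref{l:elliptic}, an automorphism $\alpha$ sends $M_3$ into a conjugate of itself. As $M_3$ is co-Hopfian and complete, we can adjust $\alpha$ by an inner automorphism so that it is the identity on $M_3$. Then $b_i^{-1}\alpha(b_i)$ centralises $L_i$, so it is trivial.
\end{proof}

\section{The main construction}\label{s:con}

Let $N$ and $G$ be as in Theorem \ref{t:convert}. Put $\nu=\asdim N+4$, fix $n>3\nu$, and define
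$$W=M_n,\qquad Y=(G\ast F_2)\times W\times W.$$
Then $Y$ is an infinite ICC group. Choose generators $y_1,\dots,y_p$ for $Y$, with $p$ so large that $N$ can be generated by fewer than $3p$ elements. Take $R$ from Lemma \ref{l:R} with $q=3p$, name its stable letters $b_{j,i}$ (where $1\le j\le3$ and $1\le i\le p$), and put $B_j=\<b_{j,1},\dots,b_{j,p}\>$. Define
$$P=N\times R\times W,\qquad P_0=N\times M_3\times W.$$
The group $P$ is torsion-free, $\VC_P(P_0)=1$, and $\asdim P\le n+\nu$. For $k=1,2,3$, let $\rho_k:P\to Y$ be the homomorphism that kills $P_0$ and $B_k$ and sends $b_{j,i}$ to $y_i$ when $j\ne k$. Thus, if $\{j,k,k'\}=\{1,2,3\}$, then
\begin{equation}\label{e:rho}
\rho_j(B_j)=1,\qquad \rho_k|_{B_j}=\rho_{k'}|_{B_j},\qquad \rho_k(B_j)=Y.
\end{equation}

\begin{lemma}\label{l:autP}
$\Aut(P)=\Aut(N)\times\Inn(R)\times\Inn(W)$.
\end{lemma}

\begin{proof}
Since $P$ is centreless, each direct factor of $P$ is the centraliser of its complement, and hence is the product of its intersections with $N$, $R$ and $W$. The groups $R$ and $W$ are directly indecomposable, being torsion-free and hyperbolic. So an automorphism $\alpha$ carries each of them to a direct factor of $N$, $R$ or $W$. As $n>\nu$, the group $W$ does not embed in $N$ or $R$, so $\alpha(W)=W$. As $R$ needs at least $3p$ generators, it is not a direct factor of $N$, so $\alpha(R)=R$. Therefore $\alpha$ also preserves $N$, the centraliser of $R\times W$.
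\end{proof}

We regard $\Aut(N)$ as acting on $P$, and diagonally on powers of $P$. It preserves $P_0$, fixes each $B_j$ pointwise, and satisfies $\rho_k\theta=\rho_k$. Fix a transversal $\T$ for $\Inn(N)$ in $\Aut(N)$. By Lemma \ref{l:autP}, it is also a transversal for $\Inn(P)$ in $\Aut(P)$.

Our vertex groups are
$$\Sigma=P\times P\times P\qquad\text{and}\qquad\Pi=P\times P\times Y.$$
We embed $P\times P$ in each of them in three ways:
\begin{gather*}
h_1(x,y)=(y,x,x),\qquad h_2(x,y)=(x,y,x),\qquad h_3(x,y)=(x,x,y),\\
e_k(x,y)=(x,y,\rho_k(x))\qquad(k=1,2,3).
\end{gather*}
Let $H_k\le\Sigma$ and $E_k\le\Pi$ be the images. The $E_k$ generate $\Pi$, because the elements $e_1(b,1)e_2(b,1)^{-1}$ with $b\in B_2$ fill out $1\times1\times Y$. Now define
\begin{equation}\label{e:Gamma}
\Gamma=\<\,\Sigma,\Pi,s_1,s_2,s_3\mid s_1=1,\ s_kh_k(\xi)s_k^{-1}=e_k(\xi)\ \ (\xi\in P^2,\ k=1,2,3)\,\>.
\end{equation}
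This is the fundamental group of a graph of groups with two vertices and three edges. Its Bass-Serre tree $T$ has \emph{$\Sigma$-vertices} $\gamma\Sigma$ and \emph{$\Pi$-vertices} $\gamma\Pi$, and the edge $\gamma E_k$, said to have \emph{type} $k$, joins $\gamma\Pi$ to $\gamma s_k\Sigma$.

The edges at the vertex $\Sigma$ correspond to the cosets $zH_k\subset\Sigma$. These are the fibres of the \emph{labelling} maps
$$\ell_1(z)=z_2z_3^{-1},\qquad \ell_2(z)=z_3z_1^{-1},\qquad \ell_3(z)=z_1z_2^{-1}.$$
Similarly, the cosets of $E_k$ in $\Pi$ are the fibres of $(x,y,w)\mapsto w\rho_k(x)^{-1}$.

\begin{lemma}\label{l:edge}
A subgroup of finite index in the stabiliser of an edge of $T$ fixes no other edge. Moreover $\VC_\Gamma(E_k)=1$.
\end{lemma}

\begin{proof}
It is enough to consider edges with a common endpoint. At $\Sigma$, by symmetry, we need only consider $H_3$. The element $(x,x,y)$ acts on labels of types $3$, $1$ and $2$ by $w\mapsto xwx^{-1}$, $w\mapsto xwy^{-1}$ and $w\mapsto ywx^{-1}$, respectively. As $P$ is infinite and ICC, the only finite orbit is the label $1$ of type $3$. At $\Pi$, the element $e_k(x,y)$ acts on labels of type $l$ by $w\mapsto\rho_k(x)w\rho_l(x)^{-1}$. When $l\ne k$, the elements with $x\in B_l$ act transitively on $Y$. When $l=k$, the action is by conjugation, and the only finite orbit is $\{1\}$.

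It follows that $\VC_\Gamma(E_k)$ fixes the edge $E_k$. So it lies in $E_k\cong P^2$, which is ICC.
\end{proof}

Each $\theta\in\Aut(N)$ defines an automorphism $\hat\theta$ of $\Gamma$ that fixes the $s_k$ and acts as $(\theta,\theta,\theta)$ on $\Sigma$ and as $(\theta,\theta,\mathrm{id})$ on $\Pi$. The next two sections are devoted to the following theorem.

\begin{theorem}\label{t:rigid}
Given $\lambda$ and $\varepsilon$, there exist $\mu$ and a finite set $\T_0\subset\T$ such that every $(\lambda,\varepsilon)$-quasi-isometry $f:\Gamma\to\Gamma$ is within distance $\mu$ of a map $x\mapsto\gamma\hat\theta(x)$ with $\gamma\in\Gamma$ and $\theta\in\T_0$.
\end{theorem}

In those sections, a constant or a finite set is called \emph{uniform} if it depends only on $\Gamma$, $\lambda$ and $\varepsilon$, and $x\approx y$ means that $d(x,y)$ is bounded by a uniform constant.

\section{Quasi-isometries preserve the tree}

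We follow the strategy of Papasoglu \cite{Pap} and Mosher, Sageev and Whyte \cite{MSW}. We give the details because our edge groups need not have any finiteness property beyond finite generation.

For a vertex $v$ or an edge $e$ of $T$, write $X_v$ or $X_e$ for the corresponding coset, regarded as a subset of $\Gamma$. We include $s_2$ and $s_3$ among the generators of $\Gamma$, so $X_e\subset\Nb_1(X_v)$ when $v$ is an endpoint of $e$. The edge $e$ divides $T$ into two \emph{sides}; let $\Gamma_e^+$ and $\Gamma_e^-$ be the unions of the $X_v$ over the two sides. These two sets cover $\Gamma$.

\begin{lemma}\label{l:sides}
There is a constant $c_0$ such that $\Nb_r(\Gamma_e^+)\cap\Nb_r(\Gamma_e^-)\subset\Nb_{r+c_0}(X_e)$ for all $r$ and $e$.
\end{lemma}

\begin{proof}
Choose a finite subtree $T_0$ containing $\Sigma$, $\Pi$ and the vertices $s^{\pm1}\Pi$ for all generators $s$. If $y\in X_v$ then $v\in yT_0$, and if $y,y'$ are adjacent in the Cayley graph then $yT_0$ meets $y'T_0$. Given $x$ in the intersection, take a path from $\Gamma_e^+$ to $\Gamma_e^-$ in $\Nb_r(x)$. The union of the trees $yT_0$ along this path is connected and meets both sides of $e$, so $y^{-1}e\subset T_0$ for some $y$ on the path. This bounds $d(y,X_e)=d(1,X_{y^{-1}e})$.
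\end{proof}

Subsets of small asymptotic dimension cannot coarsely separate a contractible manifold with a cocompact group of isometries; see Patil \cite{Pat} for a general result. The first step in the next proof is a version of this fact with uniform constants.

\begin{lemma}\label{l:sep}
For each coarse embedding $h:W^3\to\Gamma$ there is exactly one vertex $v$ such that $h(W^3)\subset\Nb_r(X_v)$ for some $r$. Moreover, $r$ can be bounded in terms of the control functions of $h$.
\end{lemma}

\begin{proof}
We regard $h$ as a coarse embedding of the Hadamard manifold $X=(\mathbb H^n)^3$, which has dimension $m=3n$, and we fix a $W^3$-invariant triangulation of $X$. All constants in this proof depend only on $\Gamma$ and the control functions. Each $X_e$ is a translate of one of three subgroups isomorphic to $P^2$, and
$$\asdim X_e\le 2(n+\nu)\le m-2.$$
In particular, $h(X)$ does not lie in a bounded neighbourhood of any $X_e$. With Lemma \ref{l:sides}, this proves the uniqueness of $v$.

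We claim that there is a constant $r$ such that, for each edge $e$, the set $h(X)$ lies in $\Nb_r(\Gamma_e^+)$ or in $\Nb_r(\Gamma_e^-)$. We work with locally finite chains mod $2$. Let $c$ be the sum of the $m$-simplices whose barycentres map into $\Gamma_e^+$, and let $S$ be the support of $\partial c$. By Lemma \ref{l:sides}, $h(S)\subset\Nb_{c_1}(X_e)$ for a constant $c_1$. Choose $c_2$ such that $d(x,y)\le1$ implies $d(h(x),h(y))\le c_2$. Cover $\Nb_{c_1}(X_e)$ by sets of bounded diameter so that each $c_2$-ball meets at most $m-1$ of them. The open $1$-neighbourhoods in $S$ of their preimages form a locally finite cover of $S$, with mesh at most some constant $c_3$, whose nerve $\mathcal K$ has dimension at most $m-2$.

A partition of unity gives a map $S\to\mathcal K$. Map $\mathcal K$ back to $X$ by sending each vertex to a point of the corresponding set and extending by geodesic coning. Balls in $X$ are convex, so both maps are proper and their composite moves points by at most $c_3$. The geodesic homotopy shows that the inclusion $S\to S'=\Nb_{c_3}(S)$ factors through $\mathcal K$ up to proper homotopy. It therefore induces the zero map on locally finite homology in degree $m-1$. Hence $\partial c=\partial c'$ for a locally finite singular chain $c'$ in $S'$. The $m$-cycle $c+c'$ has the same local degree at all points of the connected manifold $X$. So all of the $m$-simplices with barycentre outside $S'$ have the same coefficient in $c$.

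Now $h(S')$ lies within a constant distance of $X_e$, and hence of both $\Gamma_e^+$ and $\Gamma_e^-$. If $r$ is large enough, then a simplex containing a point $x$ with $d(h(x),\Gamma_e^+)>r$ has coefficient $0$ and barycentre outside $S'$. Likewise, a simplex containing a point $x$ with $d(h(x),\Gamma_e^-)>r$ has coefficient $1$ and barycentre outside $S'$. These cannot both exist, so the claim is proved.

Orient each edge towards the side provided by the claim. This side is unique, by Lemma \ref{l:sides}. Suppose that there is an infinite directed ray $e_1,e_2,\dots$, and fix $y\in h(X)$. For large $i$, the edge $e_i$ points away from the vertex $y\Pi$, so $d(y,X_{e_i})\le r+c_0$. This is impossible, because a ball meets only finitely many of the $X_e$. So there is a vertex $v$ towards which all incident edges point. Given $y\in h(X)$ with $y\Pi\ne v$, apply Lemma \ref{l:sides} to the first edge on the path from $v$ to $y\Pi$ to obtain $d(y,X_v)\le r+c_0+1$.
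\end{proof}

\begin{proposition}\label{p:tree}
Each $(\lambda,\varepsilon)$-quasi-isometry $f$ of $\Gamma$ induces an automorphism $f_*$ of $T$ that preserves the set of $\Sigma$-vertices. The Hausdorff distances from $f(X_v)$ to $X_{f_*v}$ and from $f(X_e)$ to $X_{f_*e}$ are uniformly bounded.
\end{proposition}

\begin{proof}
Both $\Sigma$ and $\Pi$ have a normal subgroup isomorphic to $W^3$. So each $X_v$ is a union of cosets of such a subgroup, any two of which are at finite Hausdorff distance. Lemma \ref{l:sep}, applied to the restrictions of $f$ to these cosets, gives a single vertex $f_*v$ such that $f(X_v)$ lies in a uniform neighbourhood of $X_{f_*v}$. The same applies to a quasi-inverse of $f$. By the uniqueness in Lemma \ref{l:sep}, the two maps on vertices are mutually inverse, and the bound for vertices follows. Since
$$\asdim\Sigma\le3(n+\nu)<4n\le\asdim\Pi,$$
$f_*$ cannot exchange a $\Sigma$-vertex with a $\Pi$-vertex.

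By Lemmas \ref{l:absorb} and \ref{l:edge}, distinct vertices $v$ and $w$ are adjacent if and only if there is no third vertex $x$ such that $X_x$ absorbs $X_v,X_w$. So $f_*$ is an automorphism of $T$. The bound for edges follows from Lemma \ref{l:sides}, applied to $f$ and to its quasi-inverse.
\end{proof}

\section{Quasi-isometries on the vertex groups}

The cosets of $H_1,H_2,H_3$ in $\Sigma$ form the three families of lines in the classical net associated with the group $P$, and the symmetries of such a net are essentially the automorphisms of $P$ (cf.\ \cite{Baer}). We need a coarse version of this fact. It is a pattern rigidity statement in the sense of Schwartz \cite{Sch2}, and is akin to the rigidity of quasi-homomorphisms in \cite{FK}.

The symmetric group $S_3$ permutes the coordinates of $\Sigma$, with $\sigma\circ h_k=h_{\sigma(k)}$. Give $\Sigma$ the sum of the word metrics on its factors, and let $\mathcal J$ be the set of all cosets $zH_k$.

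\begin{lemma}\label{l:net}
Let $f:\Sigma\to\Sigma$ be a quasi-isometry with uniform constants. Suppose that there is a permutation $f_*$ of $\mathcal J$ such that $f(J)$ is at uniformly bounded Hausdorff distance from $f_*J$ for all $J$. Then there exist $z_0\in\Sigma$, $\sigma\in S_3$, and $\theta$ in a uniform finite subset of $\T$, such that $f(z)\approx z_0\,\theta(\sigma z)$ for all $z\in\Sigma$.
\end{lemma}

\begin{proof}
We first use Lemma \ref{l:absorb} to count the members of $\mathcal J$ that absorb a pair of distinct cosets. Cosets of different types intersect, so after a translation they are $H_k$ and $H_l$. Their common stabiliser is the diagonal copy of $P$, which acts on all labels by conjugation. Thus exactly three cosets absorb the pair, namely $H_1,H_2,H_3$. On the other hand, the common stabiliser of the cosets of type $3$ labelled $1$ and $w\ne1$ is $\{(x,x,y):[x,w]=1\}$. This fixes the cosets of type $3$ labelled by the powers of $w$, and there are infinitely many of these because $P$ is torsion-free. The other types behave in the same way. Hence $f_*$ preserves the relation of having the same type. After composing $f$ with a permutation of coordinates, we may assume that $f_*$ preserves each type.

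Let $\phi_k:P\to P$ be the bijection that $f_*$ induces on labels of type $k$. The cosets of types $3,1,2$ with labels $a,b,c$ have a common point if and only if $abc=1$. By the previous paragraph, this happens if and only if the third coset absorbs the first two. So $f_*$ preserves this relation. After composing $f$ with a left translation, we may therefore assume that $\phi_k(1)=1$ for all $k$. Writing $\alpha(a)=\phi_2(a^{-1})^{-1}$, we have
$$\phi_3(a)\phi_1(b)=\alpha(ab)\qquad\text{for all }a,b\in P.$$
Setting $a=1$ or $b=1$, we find that $\phi_1=\phi_3=\alpha$. Thus $\alpha$ is an automorphism of $P$, and $\phi_2=\alpha$ as well. In other words, $f_*(zH_k)=\alpha(z)H_k$.

Write $f(z)=\alpha(z)\delta(z)$, where $\delta=(\delta_1,\delta_2,\delta_3)$. Then $\delta(z)$ is uniformly close to each $H_k$, so $\delta_1(z)\approx\delta_2(z)\approx\delta_3(z)$. Let $s$ be a generator of $P$ and put $z'=z(s,1,1)$. From $f(z)\approx f(z')$ we get
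$$\delta(z)\approx(\alpha(s),1,1)\,\delta(z').$$
The second coordinate shows that $\delta_1(z)\approx\delta_1(z')$, and the first then shows that $\delta_1(z)^{-1}\alpha(s)\delta_1(z)\approx1$. So the automorphisms $\alpha_z=\ad(\delta_1(z))^{-1}\alpha$ lie in a uniform finite set $\mathcal F$. Put $g=\delta_1(1)$. Then $\ad(g^{-1}\delta_1(z))=\alpha_1\alpha_z^{-1}\in\mathcal F\mathcal F^{-1}$. As $P$ is centreless, $\delta_1(z)\approx g$, and therefore
$$f(z)\approx\alpha(z)\,(g,g,g)=(g,g,g)\,\alpha_1(z).$$
Finally, $\alpha_1=\ad(g')\theta$, where the pair $(g',\theta)\in P\times\T$ lies in a uniform finite set. So $\alpha_1(z)\approx(g',g',g')\,\theta(z)$.
\end{proof}

Now fix a $(\lambda,\varepsilon)$-quasi-isometry $f$ of $\Gamma$. The word metric on $\Sigma$ is coarsely equivalent to the metric induced from $\Gamma$, and a coarse equivalence of a finitely generated group is a quasi-isometry. So Proposition \ref{p:tree} allows us to apply Lemma \ref{l:net} at each $\Sigma$-vertex $v$. We obtain $\sigma_v\in S_3$, and $\theta_v$ in a uniform finite subset of $\T$, such that for each $\gamma\in X_v$ there exists $\gamma'\in\Gamma$ with
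\begin{equation}\label{e:hub}
f(\gamma z)\approx\gamma'\,\theta_v(\sigma_vz)\qquad(z\in\Sigma).
\end{equation}

\begin{lemma}\label{l:Pi}
Let $w$ be a $\Pi$-vertex. Then $\theta_v$ takes the same value $\theta$ at all neighbours $v$ of $w$, and $\sigma_v(k)=k$ if the edge from $w$ to $v$ has type $k$. Moreover, there exists $\gamma_w\in\Gamma$ such that $f(x)\approx\gamma_w\hat\theta(x)$ for all $x\in X_w$.
\end{lemma}

\begin{proof}
By composing $f$ on both sides with left translations, we may assume that $w=f_*w=\Pi$. For $x\in\Pi$ and $k\in\{1,2,3\}$, the other endpoint of the edge $xE_k$ is $v=xs_k\Sigma$. Put $\theta_{x,k}=\theta_v$ and $l_x(k)=\sigma_v(k)$; these depend only on the coset $xE_k$.

Choose a base point $x_0$ in each such coset, and abbreviate $l=l_{x_0}(k)$ and $\theta=\theta_{x_0,k}$. By (\ref{e:hub}),
$$f(x_0e_k(\xi))\approx f(x_0s_kh_k(\xi))\approx\gamma'h_l(\theta\xi)\approx x_0'\,e_l(\theta\xi),\qquad\text{where } x_0'=\gamma's_l^{-1}.$$
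Distinct sets $X_e$ are at infinite Hausdorff distance, by Lemmas \ref{l:absorb} and \ref{l:edge}. So $f_*(x_0E_k)=x_0'E_l$, and in particular $x_0'\in\Pi$. Define $f_k:\Pi\to\Pi$ by $f_k(x_0e_k(\xi))=x_0'e_l(\theta\xi)$. Then, for all $x\in\Pi$ and $\xi\in P^2$, we have $f_k(x)\approx f(x)$ and
\begin{equation}\label{e:fk}
f_k(x\,e_k(\xi))=f_k(x)\,e_{l_x(k)}(\theta_{x,k}\xi),\qquad f_*(xE_k)=f_k(x)E_{l_x(k)}.
\end{equation}

Fix $x\in\Pi$ and let $\{j,k,k'\}=\{1,2,3\}$. Write $l,l'$ for $l_x(k),l_x(k')$ and $\theta,\theta'$ for $\theta_{x,k},\theta_{x,k'}$, and put
$$u=(u_1,u_2,u_3)=f_k(x)^{-1}f_{k'}(x).$$
Since $f_k\approx f_{k'}$, equation (\ref{e:fk}) shows that the set
\begin{equation}\label{e:finite}
\{\,e_l(\theta\xi)^{-1}\,u\,e_{l'}(\theta'\xi)\ :\ e_k(\xi)=e_{k'}(\xi)\,\}
\end{equation}
is finite. We examine its three coordinates.

First take $\xi=(1,y)$ with $y\in P$. The second coordinate, together with Lemma \ref{l:bounded}, gives $\theta=\ad(u_2)\theta'$. As $\theta,\theta'\in\T$ and $P$ is centreless, $\theta=\theta'$ and $u_2=1$.

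Next take $\xi=(a,1)$ with $a\in P_0$. The first coordinate gives $u_1\in\VC_P(P_0)=1$.

Finally take $\xi=(b,1)$ with $b\in B_j$. The third coordinate shows that the set $\{\rho_l(b)^{-1}u_3\rho_{l'}(b):b\in B_j\}$ is finite. By (\ref{e:rho}), either $l=l'=j$, or else $l,l'\ne j$ and $u_3\in\VC_Y(Y)=1$. In the second case $u=1$, so $l\neq l'$, since otherwise $f_*$ would send the distinct edges $xE_k$ and $xE_{k'}$ to the same edge. Thus, for every choice of $j$, one of the following holds:
\begin{enumerate}
\item[(i)] $l_x(k)=l_x(k')=j$;
\item[(ii)] $l_x$ permutes $\{k,k'\}$, and $f_k(x)=f_{k'}(x)$.
\end{enumerate}
Suppose that (i) holds for $\{k,k'\}$. Then (i) fails for the pair $\{k,j\}$, because $l_x(k)\ne k'$. So (ii) holds for that pair, and $l_x(j)=k$. In the same way $l_x(j)=k'$, a contradiction. Hence (ii) holds for all three pairs. It follows that $l_x$ is the identity and $f_1(x)=f_2(x)=f_3(x)$.

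We have also seen that $\theta_{x,k}$ is independent of $k$. It is constant on the cosets of each $E_k$, and these subgroups generate $\Pi$, so it takes a single value $\theta$. Equation (\ref{e:fk}) now says that $f_1(xg)=f_1(x)\hat\theta(g)$ for all $x\in\Pi$ and $g\in E_1\cup E_2\cup E_3$. Therefore $f_1(x)=f_1(1)\hat\theta(x)$ on $\Pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rigid}]
Each $\Sigma$-vertex meets edges of all three types, so Lemma \ref{l:Pi} shows that every $\sigma_v$ is trivial. As $T$ is connected, the lemma also shows that all of the $\theta_v$ are equal to a single $\theta$. Thus, by (\ref{e:hub}) and Lemma \ref{l:Pi}, for every vertex $v$ there exists $\gamma_v\in\Gamma$ with $f(x)\approx\gamma_v\hat\theta(x)$ on $X_v$.

If $v$ and $w$ are the endpoints of the edge $gE_k$, then $\gamma_v\hat\theta(x)\approx\gamma_w\hat\theta(x)$ for all $x\in gE_k$. So $\hat\theta(g)^{-1}\gamma_v^{-1}\gamma_w\hat\theta(g)$ lies in $\VC_\Gamma(E_k)$, which is trivial. Hence $\gamma_v$ is independent of $v$, and the sets $X_v$ cover $\Gamma$.
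\end{proof}

\begin{proof}[Proof of Theorem \ref{t:convert}]
The group $\Gamma$ defined in (\ref{e:Gamma}) contains $G$, and it is ICC by Lemma \ref{l:edge}. The map $x\mapsto\gamma\hat\theta(x)$ is at finite distance from the automorphism $\ad(\gamma)\hat\theta$, and distinct automorphisms are at infinite distance by Lemma \ref{l:bounded}. So Theorem \ref{t:rigid} shows that $\Aut(\Gamma)\to\QI(\Gamma)$ is an isomorphism, and that the homomorphism $\theta\mapsto\hat\theta$ maps $\Aut(N)$ onto $\Out(\Gamma)$.

If $\theta=\ad(g)$ with $g\in N$, then $\hat\theta$ is conjugation by $(g,g,g)=h_k(g,g)=e_k(g,g)$, an element that is independent of $k$ and commutes with the $s_k$. Conversely, if $\hat\theta=\ad(\gamma)$, then $\gamma$ normalises $\Sigma$. As $\Sigma$ fixes only one vertex of $T$, we have $\gamma\in\Sigma$, so $\theta$ is inner. Thus $\Out(\Gamma)\cong\Out(N)$.

A finite subgroup of $\Gamma$ is conjugate into $\Sigma$ or $\Pi$. Since $P$ and $W$ are torsion-free, it is conjugate into $G\ast F_2$, and hence into $G$. If $G$ and $N$ are finitely presented, or have finite classifying spaces, then so do all of the vertex and edge groups, and hence so does $\Gamma$.
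\end{proof}

\section{Prescribing outer automorphisms in finite dimension}

It remains to supply groups $N$ to which Theorem \ref{t:convert} applies. We shall obtain $Q$ as the quotient of a normaliser by twisting along an edge group, an idea that is combined with the Rips construction in Logan's work on HNN extensions \cite{Log}. Unwanted automorphisms will be excluded by the method of \cite{BS}.

\begin{proposition}\label{p:N}
For each countable group $Q$ there is a finitely generated, torsion-free ICC group $N$ of finite asymptotic dimension with $\Aut(N)=\Inn(N)\rtimes Q$. If $Q$ is recursively presented, then $N$ can be chosen finitely presented. If $Q$ is finite, or has a finite classifying space and finite asymptotic dimension, then $N$ can be chosen to have a finite classifying space.
\end{proposition}

\begin{proof}
We begin with a short exact sequence $1\to C\to A\to K\to1$ and finitely generated subgroups $U_1,U_2\le K$ with $U_1\cap U_2=Q$. We require $A$ to be finitely generated, with finite cohomological dimension (hence torsion-free) and finite asymptotic dimension. We require $C$ to be non-abelian and to embed in a torsion-free hyperbolic group. These data are obtained as follows.

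\begin{enumerate}
\item In general, embed $Q$ in a $2$-generator group $U$ \cite[IV.3.1]{LS}. Let $K=U_1\ast_QU_2$ be the double of $U$ along $Q$, and map a non-abelian free group $A$ of finite rank onto $K$ with non-trivial kernel.
\item If $Q$ is recursively presented, then that embedding gives a recursively presented group $U$ in which the generators of $Q$ are represented by a computable sequence of words. So the double is recursively presented, and by Higman's theorem \cite{Hig} it embeds in a finitely presented group $K$. The Rips construction \cite{Rips} provides a torsion-free hyperbolic group $A$ and a finitely generated, non-abelian kernel $C$.
\item In the remaining cases take $K=U_1=U_2=Q$. Let $A$ be a non-abelian free group of finite rank if $Q$ is finite, and otherwise let $A=Q\times F_2$.
\end{enumerate}

Let $\tilde U_i$ and $\tilde Q$ be the preimages of $U_i$ and $Q$ in $A$, and form the HNN extension
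$$D=\<A,t_1,t_2\mid[t_i,u]=1\ \ (u\in\tilde U_i,\ i=1,2)\>.$$
Killing $A$ gives a retraction of $D$ onto the free group $L=\<t_1,t_2\>$. The subgroup $C$ is normal in $D$, and $\<C,L\>=C\times L$. The axes of $t_1$ and $t_2$ in the Bass-Serre tree meet only in the vertex $A$, so the centraliser of $L$ in $D$ lies in $A$. By Britton's lemma, it is $\tilde U_1\cap\tilde U_2=\tilde Q$. Put $m=\cd A+3$, so that $\cd D\le m-2$, and let $M=M_{m+1}$ and $M'=M_m$.

Choose generators $g_1,\dots,g_q$ for $D$ with $g_1=g_2=1$, and a malnormal free subgroup of $M$ with basis $x_1,\dots,x_q,x_1',\dots,x_q'$. The retraction $D\ast M\to M$, which we write as $g\mapsto\bar g$, shows that the $g_ix_i$ freely generate a subgroup $\Phi$. Let $\Phi'=\<x_1',\dots,x_q'\>$ and $\Phi_0=\<x_1,x_2\>\le\Phi$. Identify $L$ with a malnormal subgroup of $M'$, and define
$$\hat D=\<D\ast M,\tau\mid\tau g_ix_i\tau^{-1}=x_i'\ \ (1\le i\le q)\>,\qquad N=\hat D\ast_{C\times L}(C\times M').$$
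Note that $\hat D=\<M,\tau\>$.

The group $N$ is torsion-free and is generated by $M$, $M'$ and $\tau$. It has finite asymptotic dimension, because it embeds in $\hat D\ast_{C\times L}(A\times M')$. In case (2), the groups $C$ and $\tilde U_i$ are finitely generated, so $\hat D$ is finitely presented. Then $N$ is obtained from $\hat D\ast_LM'$ by imposing finitely many commutation relations, so it too is finitely presented. In case (3), all of the vertex and edge groups that we have used have finite classifying spaces, so $N$ has one. To compute $\Aut(N)$ we need four observations.

\smallskip
(a) \emph{$D$ is malnormal in $\hat D$, and no non-trivial element of $M$ is conjugate into $D$ in $\hat D$.} The retraction to $M$ kills $D$ and is injective on $\Phi$ and $\Phi'$. So a non-trivial element of $D$ fixes no edge in the tree of the HNN extension $\hat D$. Any element of $\hat D$ that conjugates a non-trivial element of $D\ast M$ into $D$ therefore lies in $D\ast M$, where both assertions are standard.

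\smallskip
(b) \emph{The centraliser of $\Phi_0$ in $N$ is trivial.} By (a), $\Phi_0$ fixes only one vertex in the tree of the amalgam $N$, so its centraliser lies in $\hat D$. We show that $\Phi_0$ fixes only one edge in the tree of $\hat D$. Suppose that $g\in D\ast M$ and $g^{-1}\Phi_0g\le\Phi$. By malnormality $\bar g\in\bar\Phi$, and after multiplying $g$ on the right by an element of $\Phi$ we may assume that $\bar g=1$. For $x\in\Phi_0$, the elements $x$ and $g^{-1}xg$ of $\Phi$ then have the same image in $M$, so they are equal. Thus $g$ centralises $\Phi_0$, whence $g\in M$ and $g=1$. Similarly, if $g\in D\ast M$ conjugates $\tau\Phi_0\tau^{-1}=\<x_1',x_2'\>$ into $\Phi'$, then $g\in M$, so $g\in\Phi'$. The retraction also shows that no conjugate of $\Phi$ in $D\ast M$ meets $\Phi'$ non-trivially. So, at each endpoint of the edge $\Phi$, the group $\Phi_0$ fixes no other edge. Its centraliser therefore lies in the free group $\Phi$, and is trivial.

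\smallskip
(c) \emph{The centraliser of $L$ in $N$ is $\tilde Q$.} In the tree of $N$, an edge at the vertex $\hat D$ that is fixed by $L$ has the form $a(C\times L)$, with $a\in\hat D$ and $a^{-1}La\le C\times L$. By (a), $a\in D$. The retraction $D\to L$ then shows that $a^{-1}La$ has non-trivial projection to $L$. Since $L$ is malnormal in $M'$, the group $L$ fixes no other edge at the vertex $a(C\times M')$. So the fixed set of $L$ is a star centred at $\hat D$, and the centraliser of $L$ lies in $\hat D$. By (a), it lies in $D$, so it is $\tilde Q$.

\smallskip
(d) \emph{Let $S\le N$ be isomorphic to a subgroup of finite index in $M$ or $M'$. Then $S$ is conjugate into $M$ or $C\times M'$. If $S\le M$, then its centraliser is trivial. If $S\le C\times M'$, then its centraliser lies in $C\times M'$ and the projection $S\to M'$ is injective.} Apply Lemma \ref{l:elliptic} in turn to the splittings of $N$, $\hat D$ and $D\ast M$, noting that $S$ does not embed in $D$. At each stage $S$ fixes a unique vertex, which is then fixed by its centraliser. This proves all but the last assertion. For that, observe that the kernels of the two projections of $S\le C\times M'$ commute and have trivial intersection. As $S$ is torsion-free and hyperbolic, one of them is trivial, and $S$ does not embed in $C$.

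\smallskip
It follows from (d) that $\VC_N(M)=1$, so $N$ is ICC. Now let $\alpha\in\Aut(N)$. Since $M$ does not embed in $M'$, observation (d) shows that $\alpha(M)$ is conjugate into $M$. As $M$ is co-Hopfian and complete, we can adjust $\alpha$ by an inner automorphism so that it is the identity on $M$. Then $\tau^{-1}\alpha(\tau)$ centralises $\Phi_0$, so $\alpha(\tau)=\tau$ by (b). Thus $\alpha$ is the identity on $\hat D$.

The subgroup $\alpha(M')$ commutes with $\alpha(C)=C$, so it is not conjugate into $M$. By (d) and the co-Hopf property of $M'$, some conjugate $w\alpha(M')w^{-1}$ is the graph of a homomorphism $\eta:M'\to C$. The centraliser of this graph is the centraliser of $\eta(M')$ in $C$, and it contains the non-abelian group $wCw^{-1}$. Since $C$ lies in a torsion-free hyperbolic group, $\eta$ is trivial. As $M'$ is complete, we can now choose $w$ so that $\alpha(x)=w^{-1}xw$ for all $x\in M'$. But $\alpha$ is the identity on $L$, so $w\in\tilde Q$ by (c).

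Conversely, each $w\in\tilde Q$ centralises $L$ and normalises $C$. So there is an endomorphism $\alpha_w$ of $N$ that is the identity on $\hat D$ and sends $x\in M'$ to $w^{-1}xw$. We have $\alpha_w\alpha_{w'}=\alpha_{ww'}$, so this defines a homomorphism $\tilde Q\to\Aut(N)$. By (d), the centraliser of $M'$ is $C$, so the kernel is $C$ and the image is isomorphic to $Q$. The image meets $\Inn(N)$ trivially, since $M$ has trivial centraliser. Hence $\Aut(N)=\Inn(N)\rtimes Q$.
\end{proof}

\section{The proof of Theorem \ref{t:main}}

If $G$ is not finitely generated, we first embed it in a finitely generated group by the construction of \cite[IV.3.1]{LS}. This uses only a free product with a free group and an HNN extension, so the finite subgroups of the new group are conjugate into $G$. Take $N$ from Proposition \ref{p:N}, and let $\Gamma$ be the group constructed in Section \ref{s:con}, using the complement $Q\le\Aut(N)$ as the transversal $\T$. By Theorem \ref{t:convert}, the homomorphism $\theta\mapsto\hat\theta$ maps $Q$ isomorphically onto a complement to $\Inn(\Gamma)\cong\Gamma$ in $\Aut(\Gamma)=\QI(\Gamma)$. Since $\ad(\gamma)$ is at finite distance from left translation by $\gamma$, this proves (1). Items (3), (4) and (5) follow from the corresponding assertions in Theorem \ref{t:convert} and Proposition \ref{p:N}.

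For (2), let $\psi:\Lambda\to\Gamma$ be a quasi-isometry, where $\Lambda$ is finitely generated. Conjugating the left translations of $\Lambda$ by $\psi$, we get quasi-isometries $f_g$ of $\Gamma$, for $g\in\Lambda$, with constants independent of $g$. These define a homomorphism $\Lambda\to\QI(\Gamma)=\Gamma\rtimes Q$. By Theorem \ref{t:rigid}, each $f_g$ is within a fixed distance of a map $x\mapsto\gamma_g\hat\theta_g(x)$, where $\theta_g$ lies in a fixed finite set. So the kernel $\Lambda_0$ of $\Lambda\to Q$ has finite index. On $\Lambda_0$, the homomorphism $g\mapsto\gamma_g$ is at finite distance from $g\mapsto f_g(1)$, and hence from $\psi$. It is therefore a quasi-isometry, so it has finite kernel and its image has finite index in $\Gamma$. Thus $\Lambda\to\Gamma\rtimes Q$ has finite kernel, and its image is commensurable with $\Gamma$. \qed

\begin{proof}[Proof of Corollary \ref{c:char}]
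If $Q$ is recursively presented, apply Theorem \ref{t:main} with $G=1$. For the converse, it is enough to see that $\Out(\Gamma)$ is recursively presented whenever $\Gamma$ is finitely presented. One can enumerate the pairs of tuples of words that define mutually inverse automorphisms of $\Gamma$; take these as generators. One can then enumerate the words in these generators that define inner automorphisms, by searching for a conjugating element together with derivations of the finitely many equations that it must satisfy.
\end{proof}

\begin{remarks}
(1) An isomorphism between subgroups of finite index in $\Gamma$ is a quasi-isometry. By Lemma \ref{l:bounded}, it agrees on a subgroup of finite index with a unique automorphism. So, in Theorem \ref{t:main}, the abstract commensurator of $\Gamma$ is also $\Gamma\rtimes Q$.

\smallskip
(2) Theorem \ref{t:convert} applies directly to any non-elementary torsion-free hyperbolic group $N$. It yields, for example, groups $\Gamma$ with finite classifying spaces for which $\QI(\Gamma)/\Gamma$ is $\Out(F_r)$, with $r\ge2$, or the extended mapping class group of a closed hyperbolic surface.

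\smallskip
(3) The complete groups of Bridson and Short are hopfian, and their construction does not increase the dimension of $G$ when this is at least $3$. We do not know whether our groups are hopfian, and our method increases the dimension considerably. We also do not know which groups $Q$ can occur when $\Gamma$ is required to have a finite classifying space.
\end{remarks}

\end{document}
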